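\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GaU}{\Gamma\mathrm{U}}
\newcommand{\PG}{\mathrm{PG}}
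\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}

\title[Imprimitive rank $3$ partial linear spaces]{A short, computer-free classification of partial linear spaces with an imprimitive semiprimitive rank 3 group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baykalov, Devillers and Praeger classified the connected proper partial linear spaces that admit an imprimitive, semiprimitive rank $3$ group whose action on the blocks is almost simple. We give a short proof of their theorem that needs no computer. All the linear and unitary groups are handled by one argument in dimension two, in which a line is shown to be parametrised by a vector space over a subfield. The ten sporadic examples, originally found with \textsc{Magma}, are constructed and characterised in terms of projective geometry.
\end{abstract}

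\maketitle

\section{Introduction}

A \emph{partial linear space} consists of a finite set $\Omega$ of points and a family of subsets of size at least two, the lines, no two of which share more than one point. It is \emph{proper} if some line has at least three points and some two points lie on no common line. It is \emph{connected} if its collinearity graph is connected. A group $G$ has \emph{rank} $3$ on $\Omega$ if it is transitive and has three orbits on $\Omega\times\Omega$. When such a group preserves a proper partial linear space, the two nondiagonal orbits are the collinear pairs and the non-collinear pairs.

The examples with $G$ primitive were studied by Devillers \cite{D05,D08} and by Bamberg, Devillers, Fawcett and Praeger \cite{BDFP}. If $G$ is imprimitive, it has exactly one nontrivial block system $\Sigma$, and $G^\Sigma$ is $2$-transitive \cite{Higman}. Devillers and Hall \cite{DH06} treated the case of three blocks. Baykalov, Devillers and Praeger \cite{BDP} then settled the case of the groups below. Recall that a transitive group is \emph{innately transitive} if one of its minimal normal subgroups is transitive, and \emph{semiprimitive} if all of its intransitive normal subgroups are semiregular.

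\begin{Hyp}\label{hyp}
The group $G\leq\Sym(\Omega)$ is imprimitive of rank $3$, and its block system $\Sigma$ consists of $m$ blocks of size $r$. Either $G$ is innately transitive, or $G$ is semiprimitive and $G^\Sigma$ is almost simple.
\end{Hyp}

These groups are known, and we need some notation to list them. Let $q=p^a$ with $p$ prime. Let $V$ be a vector space over $\F_q$ or $\F_{q^2}$, let $\omega$ be a primitive element of the field, and let $r$ be a prime dividing $q-1$. Put
\[
R=\la\omega^r\ra,\qquad [v]=Rv,\qquad \Omega(V)=\{[v]\mid 0\neq v\in V\}.
\]
The $r$ points of $\Omega(V)$ in a $1$-space form a block. We write $Z$ for the group of scalar maps, $Y$ for the group of scalars from $R$, and $\phi$ for the map that raises coordinates to the $p$th power. The kernel of $\GaL(V)$ on $\Omega(V)$ is $Y$, and we identify a permutation group with its full preimage in $\GaL(V)$.

\begin{Th}[{\cite[Theorem 1.2]{DGLPP}, \cite[Theorem C]{R3PIT}, \cite[Theorem 1]{HLZ}}]\label{th:groups}
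A group satisfying Hypothesis~$\ref{hyp}$ is permutationally isomorphic to a group in Table~$\ref{t:groups}$ or to a group in one of the following families.
\begin{enumerate}
\item[(L)] $\Omega=\Omega(\F_q^n)$ with $n\geq2$ and $(n,q)\neq(2,3)$, and $Y\,\SL_n(q)\leq G\leq\GaL_n(q)$.
\item[(U)] $\Omega$ consists of the points $[v]$ with $v$ isotropic in the unitary space $\F_{q^2}^3$, the prime $r$ is odd, and $Z\,\SU_3(q)\leq G\leq\GaU_3(q)$.
\end{enumerate}
In both families $r$ is a prime dividing $q-1$, and $p$ has order $r-1$ modulo $r$. The field automorphisms occurring in $G$ form the group $\la\phi^j\ra$, where $j$ divides the order of $\phi$ and $(j,r-1)=1$.
\end{Th}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
$G$ & $m$ & $r$ & group induced on a block\\ \hline
$\PSL_3(2)$, \ $C_2\times\PSL_3(2)$ & 7 & 2 & $C_2$\\
$\PSL_3(3)$ & 13 & 3 & $\Sym(3)$\\
$\PGL_3(4)$, \ $\PGaL_3(4)$ & 21 & 6 & $\PSL_2(5)$, \ $\PGL_2(5)$\\
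$\PSL_3(5)$ & 31 & 5 & $\Sym(5)$\\
$\PGaL_3(8)$ & 73 & 28 & $\PGaL_2(8)$\\
$\PSL_5(2)$ & 31 & 8 & $\Alt(8)$\\ \hline
$\mathrm{M}_{11}$, \ $C_2\times\mathrm{M}_{11}$ & 11 & 2 & $C_2$\\
$3.\Sym(6)$ & 6 & 3 & $\Sym(3)$\\
$2.\mathrm{M}_{12}$ & 12 & 2 & $C_2$\\ \hline
\end{tabular}
\medskip
\caption{The sporadic rank $3$ groups. In the two direct products the simple factor is transitive.}\label{t:groups}
\end{table}

Families (L) and (U) are lines 1--3 of \cite[Table 1.1]{BDP}, and Table~\ref{t:groups} is lines 4--12. A member of either family is always assumed to have rank $3$. The conditions in Theorem~\ref{th:groups} have two consequences that we shall use:
\begin{equation}\label{e:arith}
r-1 \text{ divides } a;\qquad j=1 \text{ if } (q,r)\in\{(4,3),(16,5),(25,3),(81,5)\}.
\end{equation}
The second holds because in these cases $a=r-1$ is a power of $2$.

The purpose of this paper is to give a new proof of the main theorem of \cite{BDP}.

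\begin{Th}[{\cite[Theorem 1.4]{BDP}}]\label{th:main}
Suppose that $G$ satisfies Hypothesis~$\ref{hyp}$ and preserves a connected proper partial linear space $\D$ on $\Omega$.
\begin{enumerate}
\item[(1)] If $G$ is in family {\rm(L)} or {\rm(U)}, then the pair $(\D,G)$ is isomorphic to one in Table~$\ref{t:LU}$.
\item[(2)] If $G$ is in Table~$\ref{t:groups}$, then the pair $(\D,G)$ is isomorphic to one in Table~$\ref{t:spor}$.
\end{enumerate}
Conversely, each space in these two tables is a connected proper partial linear space admitting the groups shown.
\end{Th}

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}
\hline
$\D$ & Definition & $(q,r)$ & $G$\\ \hline
$\mathrm{AG}^*(n,4)$, $n\geq2$ & \ref{d:L} & $(4,3)$ & any group in (L)\\
$\Delta(n,3)$, $n\geq3$ & \ref{d:L} & $(3,2)$ & any group in (L)\\
$\Delta(n,4)$, $n\geq2$ & \ref{d:L} & $(4,3)$ & any group in (L)\\
$\mathrm{LSub}(n,16,4,5)$, $n\geq2$ & \ref{d:L} & $(16,5)$ & any group in (L)\\
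$\mathrm{LSub}(2,81,9,5)$ & \ref{d:L} & $(81,5)$ & $Z\,\SL_2(81)\rtimes\la\phi\ra$\\
$\mathrm{LSub}(2,25,5,3)$ & \ref{d:L} & $(25,3)$ & $Z\,\SL_2(25)\rtimes\la\phi\ra$\\
$\mathrm{DLSub}(9,3,2,1)$ & \ref{d:L} & $(9,2)$ & $\la Y\,\SL_2(9),\phi\,\diag(1,\omega)\ra$\\ \hline
$\mathrm{USub}(4,2,3)$ & \ref{d:U} & $(4,3)$ & $\GaU_3(4)$\\
$\mathrm{USub}(16,4,5)$ & \ref{d:U} & $(16,5)$ & $\GaU_3(16)$\\
$\mathrm{AGU}^*(4)$ & \ref{d:U} & $(4,3)$ & $\GaU_3(4)$\\ \hline
\end{tabular}
\medskip
\caption{The spaces for families (L) and (U).}\label{t:LU}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|l|r|c|l|c|}
\hline
$\D$ & $G$ & lines & line size & a line lies over & Definition\\ \hline
$\D_1$ & $\PSL_3(3)$ & 234 & 3 & a triangle & \ref{d:perm}\\
$\D_2$ & $\PSL_3(3)$ & 117 & 4 & a projective line & \ref{d:perm}\\
$\D_3$ & $\PSL_3(2)$, $C_2\times\PSL_3(2)$ & 14 & 4 & a hyperplane complement & \ref{d:hyp}\\
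$\D_4$ & $\PSL_3(2)$ & 28 & 3 & a projective line & \ref{d:perm}\\
$\D_5$ & $\PGaL_3(8)$ & 686784 & 3 & three collinear points & \ref{d:quad}\\
$\D_6$ & $\PGaL_3(8)$ & 98112 & 7 & a Fano subplane & \ref{d:quad}\\
$\D_7$ & $\PSL_5(2)$ & 248 & 16 & a hyperplane complement & \ref{d:hyp}\\
$\D_8$ & $\PSL_3(5)$ & 775 & 6 & a projective line & \ref{d:perm}\\
$\D_9$ & $\PSL_3(5)$ & 3875 & 3 & a triangle & \ref{d:perm}\\
$\D_{10}$ & $\PGL_3(4)$ & 2520 & 3 & three collinear points & \ref{d:quad}\\ \hline
\end{tabular}
\medskip
\caption{The spaces for the sporadic groups. Here $\Sigma$ is a projective space.}\label{t:spor}
\end{table}

\begin{Rem}
The proof in \cite{BDP} lists all blocks of imprimitivity of a point stabiliser, separately for $n\geq3$, for $n=2$ and for the unitary groups, and afterwards discards those that do not give lines. It uses Zsigmondy's theorem, and \textsc{Magma} for several small fields. Part (2) is proved there entirely by computation. We never list these blocks. Instead we use from the start that a line can be viewed from any pair of its points. This gives Proposition~\ref{p:two}, which serves all three cases of part (1), and it also makes part (2) accessible by hand. Apart from Theorem~\ref{th:groups}, on which \cite{BDP} also rests, we use only standard facts about classical groups and small permutation groups.
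\end{Rem}

\begin{Rem}
The spaces in Table~\ref{t:LU} and all the names are taken from \cite{BDP}; the spaces $\D_3$ and $\Delta(2,4)$ appeared earlier in \cite[Examples 1.1 and 1.2]{R3PIT}. Two ideas in our argument have counterparts in \cite[Sections 4 and 5]{BDP}: the reduction to a $2$-space for $n\geq3$, and the study of subgroups of a root group that are normalised by diagonal matrices. In \cite{BDP} each $\D_i$ is specified by its group and parameters. Our proof shows that these data determine it, so our constructions give the same ten spaces.
\end{Rem}

Section~\ref{s:lines} records the properties of lines that we need. Families (L) and (U) are treated in Sections~\ref{s:L} and~\ref{s:U}, and the sporadic groups in Section~\ref{s:spor}. The results are put together in Section~\ref{s:proof}.

\section{Lines and their stabilisers}\label{s:lines}

In this section a group $G$ acts on $\Omega$ and preserves a partition into $m$ blocks of size $r\geq2$. An ordered pair of points is \emph{separated} if its points lie in different blocks. We assume that $G$ is transitive on separated pairs, as is the case if $G$ has rank $3$.

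\begin{Def}
A \emph{$G$-line} is a set $L$ of at least three points such that
\begin{enumerate}
\item[(L1)] no two points of $L$ lie in the same block, and
\item[(L2)] every element of $G$ that maps two points of $L$ into $L$ stabilises $L$.
\end{enumerate}
\end{Def}

Parts (1) and (2) of the next lemma are a form of Devillers' criterion \cite[Theorems 2.2 and 2.3]{D05}, and part (4) contains the usual bound for transversal designs.

\begin{Lem}\label{l:basic}
Let $L$ be a set of $k\geq3$ points satisfying {\rm(L1)}, and let $\alpha,\beta\in L$ be distinct.
\begin{enumerate}
\item[(1)] $L$ is a $G$-line if and only if $G_L$ is $2$-transitive on $L$ and $G_{\alpha,\beta}\leq G_L$.
\item[(2)] If $L$ is a $G$-line, then $(\Omega,L^G)$ is a connected proper partial linear space with $m(m-1)r^2/k(k-1)$ lines. If $G$ has rank $3$, then every connected proper partial linear space on $\Omega$ preserved by $G$ has this form.
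\item[(3)] If $\gamma\in L$ and $g\in G_L$ fixes the block of $\gamma$, then $g$ fixes $\gamma$.
\item[(4)] If $L$ is a $G$-line, then $k-1$ divides $(m-1)r$. If also $k=m$, then $m\leq r+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The two conditions follow from (L2) and transitivity on separated pairs. Conversely, suppose that they hold and that $g$ maps two points of $L$ into $L$. Then $xgy\in G_{\alpha,\beta}$ for some $x,y\in G_L$, so $g\in G_L$.

(2) By (L2), each separated pair lies in exactly one member of $L^G$, and by (L1) no other pair lies in any. This proves the first statement. If $G$ has rank $3$ and preserves a connected proper partial linear space, then the collinear pairs are the separated pairs. Hence $G$ is transitive on the lines, and each line satisfies (L1) and (L2).

(3) This is immediate from (L1).

(4) Each point is on $(m-1)r/(k-1)$ lines. If $k=m$ this number is $r$, and a point outside $L$ is joined to $m-1$ points of $L$ by distinct lines.
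\end{proof}

Note also that if $\Omega'$ is a union of blocks invariant under $H\leq G$, and $L$ is a $G$-line with at least three points in $\Omega'$, then $L\cap\Omega'$ is an $H$-line.

\section{Partial linear spaces arising from $\GaL_n(q)$}\label{s:L}

\begin{Def}\label{d:L}
Let $u,v\in\F_q^n$ be linearly independent. If $R=1$, so that points are vectors, put
\[
\Delta_{u,v}=\{u,\ v,\ -u-v\},\qquad A_{u,v}=\{\lambda u+(1-\lambda)v\mid\lambda\in\F_q\}.
\]
If $q=q_0^2$ and $\F_{q_0}^*\leq R$, put
\[
S_{u,v}=\{[u]\}\cup\{[v+tu]\mid t\in\F_{q_0}\}.
\]
The following spaces have point set $\Omega(\F_q^n)$, with $(q,r)$ as in Table~\ref{t:LU}. The lines of $\Delta(n,q)$ are all the sets $\Delta_{u,v}$, those of $\mathrm{AG}^*(n,4)$ are all the sets $A_{u,v}$, and those of $\mathrm{LSub}(n,16,4,5)$ are all the sets $S_{u,v}$. The lines of $\mathrm{LSub}(2,25,5,3)$ and $\mathrm{LSub}(2,81,9,5)$ are the $S_{u,v}$ with $\det(u,v)\in\la\omega^2\ra$. The lines of $\mathrm{DLSub}(9,3,2,1)$ are the $S_{u,v}$ with $\det(u,v)\in\la\omega^4\ra\cup\omega\la\omega^4\ra$.
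\end{Def}

\subsection{Dimension two}

We write $R^2$ for the group of squares of elements of $R$.

\begin{Pro}\label{p:two}
Let $W=\F_q^2$, where $q=p^a$, and let $r$ be a prime with $r\mid q-1$ and $r-1\mid a$. Suppose that $Y\,\SL(W)\leq H\leq\GaL(W)$ and that $H$ is transitive on the separated pairs of $\Omega(W)$. If $q=4$, suppose also that $H\not\leq\GL(W)$. Put $T=R\cap\det(H\cap\GL(W))$. Then for each $H$-line $L$ there is a basis $u,v$ of $W$ such that one of the following holds.
\begin{enumerate}
\item[(1)] $q\in\{3,4\}$ and $L=\Delta_{u,v}$.
\item[(2)] $q=4$ and $L=A_{u,v}$.
\item[(3)] $(q,r)=(16,5)$ and $L=S_{u,v}$.
\item[(4)] $(q,r)\in\{(9,2),(25,3),(81,5)\}$, $L=S_{u,v}$, and $T=\F_{q_0}^*=R^2\neq R$.
\end{enumerate}
In particular $|L|\leq q$.
\end{Pro}

\begin{proof}
Let $[u],[v]$ be two points of $L$. Since $Y\leq H$, we have $R^2\leq T\leq R$. Also $r\leq a+1$.

\medskip\noindent
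\textbf{Case 1: $T\neq1$.} Let $K$ be the subfield generated by $T$. For $t\in\F_q$ and $\lambda\in T$, the group $H$ contains the linear maps
\[
\tau_t:(u,v)\mapsto(u,v+tu),\qquad d_\lambda:(u,v)\mapsto(\lambda u,v).
\]
They all fix $[u]$. By (L2), each $d_\lambda$ stabilises $L$, and
\[
X:=\{t\in\F_q\mid[v+tu]\in L\}=\{t\in\F_q\mid\tau_t\in H_L\}.
\]
The second description shows that $X$ is closed under addition, and the first that it is closed under multiplication by $T$. So $X$ is a vector space over $K$.

Let $\gamma=[y(v+tu)]$ be any point of $L$ other than $[u]$, and choose $\lambda\in T\setminus\{1\}$. The map $\tau_{(\lambda-1)t}$ fixes $[u]$ and has the same effect on $\gamma$ as $d_\lambda$. By (L2) it stabilises $L$, so $(\lambda-1)t\in X$ and therefore $t\in X$. Now (L1) gives $\gamma=[v+tu]$. Thus
\begin{equation}\label{e:shape}
L=\{[u]\}\cup\{[v+tu]\mid t\in X\}.
\end{equation}
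With $u$ and $v$ interchanged, the same argument shows that each point of $L$ other than $[v]$ has the form $[u+sv]$. Comparing this with \eqref{e:shape}, we get $X\setminus\{0\}\subseteq R$. As $X\neq0$, it follows that
\[
R^2\leq T\leq K^*\leq R.
\]
So $K$ is a proper subfield, and $i:=|R:K^*|$ is $1$ or $2$, with $i=1$ if $q$ is even. Moreover
\[
p^{a/2}+1\leq\frac{q-1}{|K|-1}=ir\leq i(a+1).
\]
If $i=1$, this forces $p=2$ and $a\leq4$. Since $|K|>2$, we get $q=16$, $|K|=4$ and $r=5$. If $i=2$, then $T=K^*=R^2$, and the inequality forces $q\in\{9,25,27,81\}$. As $(q-1)/(|K|-1)$ is twice the prime $r$, the triple $(q,|K|,r)$ is $(9,3,2)$, $(25,5,3)$ or $(81,9,5)$.

In all four cases $\F_q$ has dimension $2$ over $K$. So $X=cK$ for some $c\in R$, and $L=S_{cu,v}$. Hence (3) or (4) holds.

\medskip\noindent
\textbf{Case 2: $T=1$.} Here $|R|\leq2$, so $p^a-1\leq2(a+1)$ and $q\in\{3,4,5,8\}$. The condition $r-1\mid a$ excludes $q=8$. If $q=5$, an element fixing $[u]$ and sending $[v]$ to $[2v]$ has determinant $\pm2$, which gives $T=R\neq1$. So $q\in\{3,4\}$ and $R=1$. Then $H$ is transitive on ordered bases, and our assumptions give $H=\GaL(W)$. In particular the linear map $s$ interchanging $u$ and $v$ lies in $H_L$.

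Let $q=3$. As $s$ negates $u-v$, neither of $\pm(u-v)$ is in $L$, by (L1). So $L=\{u,v,w\}$ with $w=\pm(u+v)$. The same argument for the pair $w,u$ shows that $v\neq w-u$. Hence $L=\Delta_{u,v}$.

Let $q=4$. The map $xu+yv\mapsto y^2u+x^2v$ lies in $H_L$ and fixes every block other than those of $u$ and $v$. By Lemma~\ref{l:basic}(3), every $xu+yv\in L\setminus\{u,v\}$ has $y=x^2$. The candidates are therefore $u+v$, and the two vectors $\omega u+\omega^2v$ and $\omega^2u+\omega v$, which $s$ interchanges. If $u+v\in L$, then the same rule for the pair $u,u+v$ excludes $\omega u+\omega^2v=u+\omega^2(u+v)$. Hence $L$ is $\Delta_{u,v}$ or $A_{u,v}$.
\end{proof}

\subsection{Arbitrary dimension}

\begin{Pro}\label{p:L}
Theorem~$\ref{th:main}$ holds for the groups in family {\rm(L)}.
\end{Pro}

\begin{proof}
Let $L$ be a $G$-line. Suppose first that $n\geq3$. For any $2$-space $W$, the group $H$ induced on $W$ by $G_W$ contains $\GL(W)$ and involves the same field automorphisms as $G$, because $G\geq\SL_n(q)$. By \eqref{e:arith}, Proposition~\ref{p:two} applies to $H$, with $T=R$. Assume that $L$ contains $[u],[v],[w]$ with $u,v,w$ independent. For each $t\in\F_q$ some element of $\SL_n(q)$ fixes $u$ and $v$ and sends $w$ to $w+tu$. So $L$ has $q+1$ points in $\Omega(\la u,w\ra)$, contrary to Proposition~\ref{p:two}.

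Thus, for every $n\geq2$, the line $L$ lies in $\Omega(W)$ for some $2$-space $W$ and is as in Proposition~\ref{p:two}. Case (4) can occur only if $n=2$.

In cases (1)--(3) we have $R=1$ or $R=\F_{q_0}^*$. So each set $\Delta_{u,v}$, $A_{u,v}$ or $S_{u,v}$ depends only on $[u]$ and $[v]$, and it is unchanged if these are replaced by any two of its points. The sets of each kind are permuted by $\GaL_n(q)$. Hence they are $G$-lines and form a single $G$-orbit. This gives the first four lines of Table~\ref{t:LU}, together with the converse.

In case (4), take $u,v$ as the standard basis and put $D=\det(G\cap\GL_2(q))$. Then $D\cap R=\la\omega^{2r}\ra$, and it remains to identify $G$.

Let $q=9$. Then $D=\la\omega^4\ra$, so $G\cap\GL_2(9)=Y\,\SL_2(9)$. An element fixing $[u]$ and sending $[v]$ to $[\omega v]$ is therefore not linear. Modulo $Y\,\SL_2(9)$ it is $\phi\,\diag(1,\omega)$ or $\phi\,\diag(1,\omega^3)$. These two possibilities are interchanged by $\phi$, which fixes $L$. So we may take $G=\la Y\,\SL_2(9),\phi\,\diag(1,\omega)\ra$, and then $L^G$ is the line set of $\mathrm{DLSub}(9,3,2,1)$.

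Let $q\in\{25,81\}$, so that $D$ is $\la\omega^{2r}\ra$ or $\la\omega^2\ra$. The stabiliser of $[u]$ and $\la v\ra$ is transitive on the $r$ points in $\la v\ra$. So is its subgroup of linear maps, since this has index dividing $a=r-1$. Hence $D=\la\omega^2\ra$ and $G\cap\GL_2(q)=Z\,\SL_2(q)$. By \eqref{e:arith}, $G$ contains an element $\phi\,\diag(1,\mu)$, and we may take $\mu\in R$ because $DR=\F_q^*$. This element fixes $[u]$ and $[v]$, so it stabilises $S_{u,v}$. Therefore $\mu\in\F_{q_0}^*\leq D$, and so $\phi\in G$. Thus $G=Z\,\SL_2(q)\rtimes\la\phi\ra$, and $L^G$ is the line set of $\mathrm{LSub}(2,q,q_0,r)$.

Conversely, let $G$ be one of these three groups. The stabiliser of $[u]$ in $\SL_2(q)$ is transitive on the blocks not containing $[u]$. The element $\phi\,\diag(1,\omega)$ or $\diag(1,\omega^2)$ of $G$ fixes $[u]$ and permutes the block of $[v]$ cyclically. If $r$ is odd, then $\phi$ is transitive on the other points in the block of $[u]$. So $G$ has rank $3$. The subgroup $\SL_2(q_0)$ is $2$-transitive on $S_{u,v}$. An element of $G$ fixing $[u]$ and $[v]$ has the form $\phi^i\diag(\lambda,\mu)$ with $\lambda,\mu\in R$ and $\lambda\mu\in R^2$. Then $\lambda/\mu\in R^2=\F_{q_0}^*$, so the element stabilises $S_{u,v}$. By Lemma~\ref{l:basic}(1), $S_{u,v}$ is a $G$-line.
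\end{proof}

\section{Partial linear spaces arising from $\GaU_3(q)$}\label{s:U}

Let $G$ be in family (U). Take a basis $e,x,f$ of $\F_{q^2}^3$ in which $e,f$ are isotropic and orthogonal to $x$, and $(e,f)=(x,x)=1$. Since $r-1$ is even and divides $a$, the number $q$ is a square. So $3\nmid q+1$, and $Z\,\SU_3(q)=Z\,\GU_3(q)$ is the group of all similarities.

Choose $\varepsilon\neq0$ with $\varepsilon^q=-\varepsilon$, taking $\varepsilon=1$ if $q$ is even, and let
\[
W=\F_q\,\varepsilon e+\F_q\,f.
\]
On $W$ the unitary form is $\varepsilon$ times an alternating $\F_q$-bilinear form, and $W$ meets each of the $q+1$ isotropic $1$-spaces of $\la e,f\ra$ nontrivially. As $(r,q+1)=1$, we have $R\,\F_q^*=\F_{q^2}^*$, and $R\cap\F_q^*$ has index $r$ in $\F_q^*$. So the points of $\Omega$ in $\la e,f\ra$ may be identified with the points of $\Omega(W)$.

\begin{Def}\label{d:U}
The spaces $\mathrm{USub}(4,2,3)$ and $\mathrm{USub}(16,4,5)$ have point set $\Omega$, and their lines are the images under $Z\,\SU_3(q)$ of $S_{e,f}\subseteq\Omega(W)$, for $q=4$ and $q=16$ respectively. The lines of $\mathrm{AGU}^*(4)$ are the images of $A_{e,f}$ under $Z\,\SU_3(4)$.
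\end{Def}

\begin{Pro}\label{p:U}
Theorem~$\ref{th:main}$ holds for the groups in family {\rm(U)}.
\end{Pro}

\begin{proof}
Let $H$ be the group induced on $W$ by its stabiliser in $G$. Each $g\in\GL(W)$ extends to a similarity, by sending $x$ to $\nu x$ with $\nu^{q+1}=\det g$. Hence $H\geq\GL(W)$. As $\SU_3(q)$ is $2$-transitive on blocks, it also follows that $Z\,\SU_3(q)$ is transitive on separated pairs. If $q\in\{4,16\}$, then $G=\GaU_3(q)$ by \eqref{e:arith}, and so $H=\GaL(W)$. Thus Proposition~\ref{p:two} applies to $H$, and its case (4) does not occur.

Let $L$ be a $G$-line containing $[e]$ and $[f]$. We claim that $L\subseteq\Omega(W)$. Let $Q\leq\SU_3(q)$ be the group of order $q^3$ consisting of the maps
\[
g_{b,c}:(e,x,f)\mapsto(e,\ x-c^qe,\ f+cx+be),\qquad b+b^q+c^{q+1}=0.
\]
It is regular on the isotropic vectors $f+cx+be$. The map $g_{b,c}\mapsto c$ is a homomorphism onto the additive group of $\F_{q^2}$, and its kernel is $Z(Q)=Q'$. Let $\delta$ have order $q+1$ and put $h=\diag(1,\delta,1)$. Then $h\in G_L$, and $g_{b,c}^h=g_{b,\delta c}$.

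Suppose that $L$ contains $\gamma=[y(f+cx+be)]$ with $c\neq0$. The element of $Q$ that maps $f+cx+be$ to $f+\delta cx+be$ fixes $[e]$ and sends $\gamma$ to $\gamma^h\in L$. So it lies in $Q_L$, and it is not in $Z(Q)$. The image of $Q_L$ in $\F_{q^2}$ is therefore a nonzero subgroup invariant under multiplication by $\delta$. Since $\delta$ lies in no proper subfield, this image is all of $\F_{q^2}$. Hence $Q_LZ(Q)=Q$ and $Q_L\geq Q'=Z(Q)$. But then $L$ has $q+1$ points in $\Omega(W)$, contrary to Proposition~\ref{p:two}. The claim follows.

Now Proposition~\ref{p:two} gives $(q,r)=(4,3)$ or $(16,5)$. As $H\geq\GL(W)$, we may assume that $L=S_{e,f}$, or that $q=4$ and $L=A_{e,f}$; note that $\Delta_{e,f}=S_{e,f}$ when $q=4$. Since $Z\,\SU_3(q)$ is transitive on separated pairs, $L^G$ is one of the line sets in Definition~\ref{d:U}.

Conversely, these three sets are $H$-lines, by the proof of Proposition~\ref{p:L}. Modulo $Y$, an element of $G$ fixing $[e]$ and $[f]$ has the form $\phi^i\diag(\lambda,\nu,1)$. Here $\lambda=\nu^{q+1}\in\F_q$, so the element stabilises $W$. By Lemma~\ref{l:basic}(1), the three sets are $G$-lines.
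\end{proof}

\section{Partial linear spaces arising from the sporadic groups}\label{s:spor}

\begin{Lem}\label{l:none}
If $G$ is in one of the last three lines of Table~$\ref{t:groups}$, then there is no $G$-line.
\end{Lem}

\begin{proof}
Let $L$ be a $G$-line of size $k$, and let $\alpha,\beta\in L$ be distinct. The group $G^\Sigma$ is $3$-transitive, and $G_{\alpha,\beta}$ has index $r^2$ in the stabiliser of the blocks of $\alpha$ and $\beta$. So the length of each orbit of $G_{\alpha,\beta}$ on the other blocks is divisible by $(m-2)/(m-2,r^2)$, and hence so is $k-2$. For $m=11,6,12$ this divisor is $9,4,5$ respectively. Thus $k=m$ or $(m,k)=(12,7)$. Both possibilities contradict Lemma~\ref{l:basic}(4).
\end{proof}

\subsection{Models for the remaining actions}

For the other groups in Table~\ref{t:groups} we may identify $\Sigma$ with the point set of $\PG(n-1,q)$, and we let $V=\F_q^n$. The group $C_2\times\PSL_3(2)$ will be treated through its simple factor, so for now $\PGL_n(q)\leq G\leq\PGaL_n(q)$. Write $\bar\alpha$ for the projective point under $\alpha\in\Omega$, and $\bar L$ for the image of a set $L$. A \emph{secant} is a projective line through two points of $\bar L$. If $L$ is a $G$-line, then Lemma~\ref{l:basic} and the inequality $m>r+1$ show that
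\begin{equation}\label{e:secant}
\text{all secants meet $\bar L$ in the same number of points, and $\bar L\neq\Sigma$.}
\end{equation}
In particular, if $n=3$ and $\bar L$ contains a projective line, then $\bar L$ is a proper subspace and equals that line.

Let $P\in\Sigma$. The kernel $C$ of $G_P$ on the set of projective lines through $P$ is a soluble normal subgroup of $G_P$, and it acts trivially on the block over $P$. This is clear when the group induced on the block is almost simple. For $\PSL_3(2)$ it holds because $C\leq G_P'$. For $\PSL_3(3)$ it holds because $G_P=3^2{:}\GL_2(3)$ and $C=3^2{:}2\leq G_P''$.

The group $G_P/C$ has just one conjugacy class of subgroups of index $r$. For $n=3$ and $q=2,3,4,8$ these are the normalisers of the Sylow $3$-, $2$-, $5$- and $3$-subgroups respectively. In the other two cases they are $\Sym(4)<\Sym(5)$ and $\Alt(7)<\Alt(8)$. So any transitive $(G_P/C)$-set of size $r$ can serve as the block over $P$, and we choose the following classical ones. The \emph{pencil} at $P$ is the set of projective lines through $P$.
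\begin{enumerate}
\item[(a)] Let $n=3$ and $q\in\{2,3,5\}$. The block is a set of $q$ fixed-point-free permutations of the pencil, on which $\PGL_2(q)$ acts by conjugation. For $q=2$ take the two $3$-cycles, and for $q=3$ the three double transpositions. For $q=5$ take the five translates of $(\infty\,0)(1\,4)(2\,3)$, which form the synthematic total preserved by $\PGL_2(5)$. In each case, for distinct lines $\ell,\ell'$ of the pencil there is exactly one $\alpha$ over $P$ with $\alpha(\ell)=\ell'$.
\item[(b)] Let $q=2$ and $n\in\{3,5\}$. For a space $U$ of dimension $n-1$, let $\cS(U)$ be the set of the two elements of order $3$ in $\GL(U)$ if $n=3$, and the set of the eight subgroups $\Alt(7)$ of $\GL(U)\cong\Alt(8)$ if $n=5$. The block is $\cS(V/P)$. For $n=3$ this agrees with (a).
\item[(c)] Let $n=3$ and $q\in\{4,8\}$. The block is the set of the $q(q-1)/2$ irreducible quadratic forms on $V/P$, taken up to scalars.
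\end{enumerate}

\subsection{The groups $\PSL_3(3)$ and $\PSL_3(5)$}

\begin{Def}\label{d:perm}
Use model (a). For a projective line $\ell$ and a point $O\notin\ell$, let
\[
L(O,\ell)=\{\gamma\in\Omega\mid\bar\gamma\in\ell\text{ and }O\in\gamma(\ell)\}.
\]
These sets are the lines of $\D_4,\D_2,\D_8$ for $q=2,3,5$ respectively. For $q=3,5$ and a triangle in $\PG(2,q)$, take over each vertex the point that interchanges the two sides through it. These triples are the lines of $\D_1$ and $\D_9$ respectively.
\end{Def}

Let $(\alpha,\beta)$ be a separated pair. Let $\ell$ be the projective line through $\bar\alpha$ and $\bar\beta$, and put $O=\alpha(\ell)\cap\beta(\ell)$. Then $L(O,\ell)$ is the only set of the first kind containing $\alpha$ and $\beta$. For $q=3,5$, the triangle $\bar\alpha\bar\beta O$ gives the only set of the second kind containing them. Both families are $G$-invariant, so all these sets are $G$-lines.

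\begin{Pro}\label{p:35}
If $G=\PSL_3(q)$ with $q\in\{3,5\}$, then every $G$-line is as in Definition~$\ref{d:perm}$.
\end{Pro}

\begin{proof}
Let $L$ be a $G$-line through $\alpha$ and $\beta$. Use affine coordinates with $\ell$ at infinity, with origin $O$, and with axes $\alpha(\ell)$ and $\beta(\ell)$. The diagonal maps $(x,y)\mapsto(\lambda x,\mu y)$ fix $\alpha$ and $\beta$, so they stabilise $L$.

Suppose that $L$ has a third point $\gamma$ over $\ell$. The map $(x,y)\mapsto(-x,-y)$ fixes $\bar\gamma$. Hence it fixes $\gamma$ and the line $\gamma(\ell)$, which must then pass through $O$. The diagonal maps are transitive on $\ell\setminus\{\bar\alpha,\bar\beta\}$, so $L\supseteq L(O,\ell)$. Equality holds by \eqref{e:secant}.

Otherwise no three points of $\bar L$ are collinear. If $(x,y)\in\bar L$, then $(-x,y)$ and $(x,-y)$ are also in $\bar L$, which forces $x=y=0$. So $\bar L$ is the triangle $\bar\alpha\bar\beta O$, and $\alpha$ interchanges the two sides through $\bar\alpha$. As $G_L$ is transitive on $L$, the same holds at each vertex.
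\end{proof}

\subsection{The groups $\PSL_3(2)$ and $\PSL_5(2)$}

We identify projective points with nonzero vectors.

\begin{Def}\label{d:hyp}
Use model (b). Let $U$ be a hyperplane of $V$ and let $s\in\cS(U)$. For each $P\notin U$, the natural isomorphism $U\to V/P$ carries $s$ to a point over $P$. Let $L(U,s)$ be the set of these $2^{n-1}$ points. These sets are the lines of $\D_3$ if $n=3$, and of $\D_7$ if $n=5$.
\end{Def}

We use the classical fact that each subgroup $\Alt(7)$ of $\GL_4(2)$ is $2$-transitive on nonzero vectors.

\begin{Lem}\label{l:hyp}
Each separated pair $(\alpha,\beta)$ lies in exactly one set $L(U,s)$. Hence these sets are $G$-lines.
\end{Lem}

\begin{proof}
Let $N$ be the group of transvections of $V/\bar\alpha$ whose centre is the image $w$ of $\bar\beta$. It has order $2^{n-2}=r$, and we claim that it is regular on $\cS(V/\bar\alpha)$. This is clear for $n=3$. For $n=5$, let $A\in\cS(V/\bar\alpha)$. By $2$-transitivity $A_w$ acts irreducibly on $N$, so $A\cap N$ is $1$ or $N$. The Sylow $2$-subgroups of $A$ are dihedral of order $8$, so $A\cap N=1$. Since $A$ is its own normaliser, the claim follows.

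Now consider the transvections of $V$ with centre $\bar\beta$ that fix $\bar\alpha$. They form a group that is regular on the $r$ hyperplanes missing both $\bar\alpha$ and $\bar\beta$. This group is trivial on $V/\bar\beta$ and induces $N$ on $V/\bar\alpha$. So exactly one of the $r$ isomorphisms $V/\bar\beta\to U\to V/\bar\alpha$ carries $\beta$ to $\alpha$.
\end{proof}

\begin{Pro}\label{p:52}
If $G=\PSL_5(2)$, then every $G$-line is a line of $\D_7$.
\end{Pro}

\begin{proof}
Let $L$ be a $G$-line through $\alpha$ and $\beta$. Let $L(U,s)$ be the set given by Lemma~\ref{l:hyp}, and write $U=U_{\alpha,\beta}$ and $w=\bar\alpha+\bar\beta\in U$. Then $G_{\alpha,\beta}$ is the stabiliser of $w$ in $s\cong\Alt(7)$, acting on $V=U\oplus\la\bar\alpha\ra$. It fixes $\bar\alpha$, $\bar\beta$ and $w$, and its other orbits on $\Sigma$ are
\[
O_1=U\setminus\{0,w\}\quad\text{and}\quad O_2=\bar\alpha+O_1.
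\]
Since $O_1$ spans $U$ and $O_2$ spans $V$, the only hyperplane invariant under $G_{\alpha,\beta}$ is $U$.

If $L$ had a point $\gamma$ over $w$, then $G_{\alpha,\beta}$ would fix $\gamma$, and hence the hyperplane $U_{\alpha,\gamma}$. This is impossible, as $w\notin U_{\alpha,\gamma}$. So by \eqref{e:secant} no three points of $\bar L$ are collinear, and $O_1\not\subseteq\bar L$. Therefore $\bar L=\{\bar\alpha,\bar\beta\}\cup O_2=V\setminus U$. The same argument shows that $U_{\alpha,\gamma}=U$ for every $\gamma\in L\setminus\{\alpha\}$. Since $U$ and $\alpha$ determine $s$, we get $L=L(U,s)$.
\end{proof}

\begin{Pro}\label{p:32}
The connected proper partial linear spaces on $\Omega$ preserved by $\PSL_3(2)$ are $\D_3$ and two copies of $\D_4$. Only $\D_3$ is preserved by $C_2\times\PSL_3(2)$.
\end{Pro}

\begin{proof}
The factor $C_2$ is generated by the permutation $z$ that interchanges the two points of every block. It maps $L(U,s)$ to $L(U,s^{-1})$, so it preserves $\D_3$. For $\gamma\in L(O,\ell)$, the three lines $\gamma^z(\ell)$ are the sides of the triangle formed by the points outside $\ell\cup\{O\}$. They are not concurrent, so $\D_4^z\neq\D_4$.

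Let $L$ be a $G$-line through $\alpha$ and $\beta$, where $G=\PSL_3(2)$. By \eqref{e:secant}, $\bar L$ is a projective line, a triangle, or the complement of a projective line $U$. In the first case there are only two candidates for the third point of $L$, and they give $\D_4$ and $\D_4^z$. In the second case, an element of $G_L$ that fixes $\alpha$ and interchanges the other two points induces a transposition on the pencil at $\bar\alpha$. This is impossible, since a transposition inverts the $3$-cycle $\alpha$. In the third case, $G_L$ contains the subgroup $\Alt(4)$ of $G_U\cong\Sym(4)$. The orbits of this subgroup over $V\setminus U$ are the two sets $L(U,s)$, so $L$ is one of them.
\end{proof}

\subsection{The groups $\PGL_3(4)$, $\PGaL_3(4)$ and $\PGaL_3(8)$}

Use model (c), and take affine coordinates $(x,y)$ with the line $\ell$ at infinity. The affine lines through a point $P\in\ell$ are the level sets of a linear function $z$ of $x$ and $y$. A point over $P$ is then an irreducible polynomial $z^2+bz+c$. Here $b\neq0$, and a translation adding $t$ to $z$ fixes this point if and only if $t\in\{0,b\}$. Write $\la z;c\ra$ for the point $z^2+z+c$. Let $c_0=\omega$ if $q=4$, and $c_0=1$ if $q=8$. Put
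\[
\alpha=\la y;c_0\ra,\qquad\beta=\la x;c_0\ra,\qquad L_c=\{\alpha,\ \beta,\ \la x+y;c\ra\}.
\]

\begin{Def}\label{d:quad}
The lines of $\D_{10}$ are the images of $L_\omega$ under $\PGL_3(4)$. The lines of $\D_5$ are the images of $L_1$ under $\PGaL_3(8)$. The lines of $\D_6$ are the images under $\PGaL_3(8)$ of the set $L^*$ defined as follows: over each point $P$ of the subplane $\PG(2,2)$, take the unique irreducible quadratic form on $V/P$ with coefficients in $\F_2$.
\end{Def}

\begin{Pro}\label{p:48}
The connected proper partial linear spaces on $\Omega$ preserved by $\PGaL_3(8)$ are $\D_5$ and $\D_6$. Those preserved by $\PGL_3(4)$ are two copies of $\D_{10}$, and none is preserved by $\PGaL_3(4)$.
\end{Pro}

\begin{proof}
Let $G$ be $\PGL_3(4)$ or $\PGaL_3(8)$. An element of $\PGL_3(q)$ fixing $\bar\alpha$ and $\bar\beta$ has the form $(x,y)\mapsto(\lambda x+s,\mu y+t)$. It fixes $\alpha$ and $\beta$ exactly when $\lambda=\mu=1$ and $s,t\in\F_2$. Let $E$ be this group of four translations. Then $G_{\alpha,\beta}=E$ if $q=4$, and $G_{\alpha,\beta}=E\times\la\phi\ra$ if $q=8$.

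The set $L_{c_0}$ is invariant under $G_{\alpha,\beta}$ and under $\GL_2(2)$, which permutes $x,y,x+y$. For $q=8$, the set $L^*$ contains $\alpha$ and $\beta$ and is invariant under $\GL_3(2)\times\la\phi\ra\geq G_{\alpha,\beta}$. By Lemma~\ref{l:basic}(1), $L_{c_0}$ and $L^*$ are $G$-lines. For $q=4$, the map $(x,y)\mapsto(x^2+\omega,y^2+\omega)$ in $\PGaL_3(4)$ fixes $\alpha$ and $\beta$ and interchanges $L_\omega$ and $L_{\omega^2}$. So these two sets give isomorphic spaces, neither of which admits $\PGaL_3(4)$. It remains to show that there is no other $G$-line $L$ through $\alpha$ and $\beta$.

Suppose that $\gamma\in L$ is a third point over $\ell$, say $\gamma=z^2+bz+c$ with $z=x+\mu y$ and $\mu\neq0$. The group $E$ fixes $\bar\gamma$ and hence $\gamma$. Its generators add $1$ and $\mu$ to $z$, so $b=\mu=1$ and $\gamma=\la x+y;c\ra$. If $q=4$, then irreducibility gives $c\in\{\omega,\omega^2\}$. If $q=8$, then $\phi$ fixes $\bar\gamma$ and hence $\gamma$, so $c=1$. This settles the case $\bar L\subseteq\ell$, and shows in general that a secant has at most three points of $\bar L$.

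Now suppose that $\bar L$ contains an affine point $(x_0,y_0)$. Then it contains the $E$-orbit $(x_0,y_0)+\F_2^2$. The secant $y=y_0$ passes through $\bar\alpha$, so it has three points of $\bar L$. By \eqref{e:secant} so does every secant, and $\bar L\cap\ell=\{\bar\alpha,\bar\beta,\bar\gamma\}$ with $\gamma$ as above.

The group $E$ contains a nontrivial elation with centre $\bar\alpha$ and axis $\ell$. By $2$-transitivity, for each secant $y=y_1$ the group $G_L$ contains a nontrivial elation with centre $\bar\alpha$ and that axis. This elation must send $\bar\beta$ to $\bar\gamma$, so it is $(x,y)\mapsto(x+y+y_1,y)$. The product of the elations for $y_0$ and $y_1$ is the translation by $(y_0+y_1,0)$. It lies in $G_L$ and fixes $\bar\alpha$ and $\bar\beta$, so it lies in $E$. Hence $y_1\in y_0+\F_2$. Thus there are just three secants through $\bar\alpha$, and $\bar L$ is the Fano subplane consisting of $\bar\alpha,\bar\beta,\bar\gamma$ and $(x_0,y_0)+\F_2^2$.

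Now $|G_L|=42\,|G_{\alpha,\beta}|$ is the order of the stabiliser of this subplane in $G$, so $G_L$ is the whole stabiliser. Take coordinates in which $\bar L=\PG(2,2)$. The point of $L$ over $P$ is fixed by an element of order $3$ of $\GL_2(2)$ acting on $V/P$. This element fixes both roots of the quadratic form, so the form is the irreducible one over $\F_2$. As that form is reducible over $\F_4$, we conclude that $q=8$ and that $L$ is an image of $L^*$. Since both are $G$-lines through $\alpha$ and $\beta$, they coincide.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
By Lemma~\ref{l:basic}(2), the connected proper partial linear spaces preserved by $G$ are exactly the spaces $(\Omega,L^G)$ with $L$ a $G$-line. Propositions~\ref{p:L} and~\ref{p:U} give part (1) and its converse. For the groups in Table~\ref{t:groups}, Lemma~\ref{l:none} and Propositions~\ref{p:35}, \ref{p:52}, \ref{p:32} and~\ref{p:48} show that the pairs $(\D,G)$ are those in Table~\ref{t:spor}. The existence of each was shown after Definition~\ref{d:perm}, in Lemma~\ref{l:hyp} or in Proposition~\ref{p:48}. The numbers of lines follow from Lemma~\ref{l:basic}(2).
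\end{proof}

\begin{thebibliography}{9}

\bibitem{BDFP}
J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger,
Partial linear spaces with a rank 3 affine primitive group of automorphisms,
\emph{J. London Math. Soc.} (2) \textbf{104} (2021), 1011--1084.

\bibitem{R3PIT}
A. A. Baykalov, A. Devillers and C. E. Praeger,
Rank three innately transitive permutation groups and related 2-transitive groups,
\emph{Innov. Incidence Geom.} \textbf{20} (2023), 135--175.

\bibitem{BDP}
A. A. Baykalov, A. Devillers and C. E. Praeger,
Proper partial linear spaces affording imprimitive rank 3 automorphism groups,
arXiv:2505.05124.

\bibitem{D05}
A. Devillers,
A classification of finite partial linear spaces with a primitive rank 3 automorphism group of almost simple type,
\emph{Innov. Incidence Geom.} \textbf{2} (2005), 129--175.

\bibitem{D08}
A. Devillers,
A classification of finite partial linear spaces with a primitive rank 3 automorphism group of grid type,
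\emph{European J. Combin.} \textbf{29} (2008), 268--272.

\bibitem{DGLPP}
A. Devillers, M. Giudici, C. H. Li, G. Pearce and C. E. Praeger,
On imprimitive rank 3 permutation groups,
\emph{J. London Math. Soc.} (2) \textbf{84} (2011), 649--669; numbering as in arXiv:1003.2272.

\bibitem{DH06}
A. Devillers and J. I. Hall,
Rank 3 Latin square designs,
\emph{J. Combin. Theory Ser. A} \textbf{113} (2006), 894--902.

\bibitem{Higman}
D. G. Higman,
Finite permutation groups of rank 3,
\emph{Math. Z.} \textbf{86} (1964), 145--156.

\bibitem{HLZ}
H. Y. Huang, C. H. Li and Y. Z. Zhu,
On finite permutation groups of rank three,
arXiv:2311.04057.

\end{thebibliography}

\end{document}
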